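\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\dif}{\,\mathrm{d}}

\title[Continuous and discrete maximal constants]
{A short proof of the comparison between continuous and discrete
Hardy--Littlewood maximal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosz, Mirek, Plewa and Wr\'obel proved that, for every convex symmetric
body, the best constants in the strong type $(p,p)$ and weak type
$(1,1)$ Hardy--Littlewood inequalities on $\RR^d$ are at most the
corresponding constants on $\ZZ^d$, and that for cubes the two weak
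type constants coincide. We derive both assertions from one identity,
which expresses a discrete average as an integral average over a union
of unit cells. Firstly, dilating the identity and applying Fatou's lemma
gives the inequality, with no smooth approximation, localization or
splitting of scales. Secondly, translating it gives the equality for
cubes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $d\in\NN$ and let $G\subset\RR^d$ be a convex symmetric body, that
is, a compact convex set with nonempty interior such that $G=-G$. The
cube $B^\infty:=[-1,1]^d$ will play a special role. For $t>0$ put
$G_t:=tG$. The continuous and discrete averages of
$F\in L^1_{\rm loc}(\RR^d)$ and $f\colon\ZZ^d\to\mathbb C$ are
\[
M_t^GF(x):=\frac1{|G_t|}\int_{G_t}F(x-y)\dif y,
\qquad
\calM_t^Gf(n):=\frac1{|G_t\cap\ZZ^d|}\sum_{m\in G_t\cap\ZZ^d}f(n-m),
\]
and the maximal functions are $M_*^GF:=\sup_{t>0}|M_t^GF|$ and
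$\calM_*^Gf:=\sup_{t>0}|\calM_t^Gf|$.

To treat strong and weak type bounds together, for a function $g$ on
$\RR^d$ with Lebesgue measure, or on $\ZZ^d$ with counting measure, we
write
\[
\|g\|_{(p)}:=\|g\|_p\quad\text{for } p\in(1,\infty],
\qquad
\|g\|_{(1)}:=\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|.
\]
For $p\in[1,\infty]$ let $C(G,p)$ and $\calC(G,p)$ be the best constants
such that
\[
\|M_*^GF\|_{(p)}\le C(G,p)\|F\|_p,
\qquad
\|\calM_*^Gf\|_{(p)}\le\calC(G,p)\|f\|_p
\]
for all $F\in L^p(\RR^d)$ and $f\in\ell^p(\ZZ^d)$.

The purpose of this note is to give a short proof of the main result of
Kosz, Mirek, Plewa and Wr\'obel \cite[Theorem~1]{KMPW}.

\begin{theorem}\label{thm:main}
For every $d\in\NN$, every convex symmetric body $G\subset\RR^d$ and
every $p\in[1,\infty]$,
\begin{equation}\label{eq:ineq}
C(G,p)\le\calC(G,p).
\end{equation}
For the cube, in every dimension,
\begin{equation}\label{eq:cube}
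C(B^\infty,1)=\calC(B^\infty,1).
\end{equation}
\end{theorem}

We comment on what has been simplified and what has been borrowed.

\begin{itemize}
\item[(i)] The only earlier proof of \eqref{eq:ineq} that we know of is
the one in \cite[Section~2]{KMPW}, which is reused in \cite{Kos} for
uncentered averages. It samples a dilate of a smooth, almost extremal
function $F$ at lattice points. This calls for a density argument,
localization to a large cube, Riemann sums for both $F$ and $M_*^GF$, a
positive lower bound for $M_*^GF$, and different estimates for small and
large radii. Seven parameters are chosen in turn, and the weak type
requires a further discretization of level sets.

\item[(ii)] We integrate over cells instead of sampling, and all the
steps just listed disappear. Integration over cells is a contraction
from $L^p(\RR^d)$ to $\ell^p(\ZZ^d)$, so $F$ can be arbitrary. The
resulting discrete averages are exact integral averages of $F$, and they
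converge to $M_t^GF(x)$ for every $x$ and $t$. By Fatou's lemma, no
uniformity in $x$ or $t$ is needed. The dilation factor is the only
parameter.

\item[(iii)] The ingredients are classical. Passing from sums to
integrals in maximal inequalities goes back to Hardy and Littlewood
\cite{HL}, and dilations are also the starting point of \cite{KMPW}.
Fine grids appear in the related setting of Solyanik estimates in
\cite{Hua}. Our comparison of a union of cells with dilates of $G$
follows Bourgain, Mirek, Stein and Wr\'obel
\cite[proof of Theorem~1]{BMSW}. They apply it to step functions and
transfer bounds in the opposite direction, for large radii and with the
loss of a constant factor.

\item[(iv)] For \eqref{eq:cube} we keep the test function of
\cite{KMPW}, where the equality is credited to Kosz's master's thesis.
It approximates a sum of point masses, in the spirit of de Guzm\'an's
discretization \cite{Guz}. Here we simplify only the verification, which
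becomes a second application of the identity used for \eqref{eq:ineq}.
\end{itemize}

Theorem~\ref{thm:main} carries information in both directions. By
\eqref{eq:cube}, the results of Melas \cite{Mel} and Aldaz \cite{Ald}
show that $\calC(B^\infty,1)$ equals $(11+\sqrt{61})/12$ for $d=1$ and
tends to infinity with $d$. By \eqref{eq:ineq}, the recent discrete
dimension-free estimates for cubes \cite{MSW} and Euclidean balls
\cite{HNW,JS} imply their continuous versions. None of the works cited
above is needed in the proof.

\subsection{Notation}
\begin{enumerate}[label*={\arabic*}.]
\item We set $Q:=[-1/2,1/2)^d$. The \emph{cells} $n+Q$, $n\in\ZZ^d$,
partition $\RR^d$. For $x\in\RR^d$ we let $[x]$ be the unique lattice
point such that $x\in[x]+Q$.

\item We write $|\cdot|_G$ for the norm whose closed unit ball is $G$,
and put $c:=\sup_{y\in Q}|y|_G<\infty$. Thus $|x-[x]|_G\le c$ for all
$x\in\RR^d$.

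\item We say that $F\in L^1_{\rm loc}(\RR^d)$ has \emph{cell masses}
$f\colon\ZZ^d\to\mathbb C$ if $\int_{n+Q}F(y)\dif y=f(n)$ for all
$n\in\ZZ^d$.
\end{enumerate}

\section{Transference through cell masses: Proof of Theorem
\ref{thm:main}}

The proof rests on the following identity. If $F$ has cell masses $f$,
then for all $n\in\ZZ^d$ and $t>0$,
\begin{equation}\label{eq:key}
\calM_t^Gf(n)=\frac1{|U_t(n)|}\int_{U_t(n)}F(y)\dif y,
\qquad
U_t(n):=\{y\in\RR^d:|[y]-n|_G\le t\}.
\end{equation}
Indeed, $U_t(n)$ is the disjoint union of the cells $n-m+Q$ with
$m\in G_t\cap\ZZ^d$, and each cell has measure one. Inequality
\eqref{eq:ineq} will follow because $U_t(n)$ is close to $n+G_t$ for
large $t$. Equality \eqref{eq:cube} will follow because, for
$G=B^\infty$, the set $U_t(n)$ is itself a cube centered at $n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=\infty$ both constants are equal to $1$, so let $p\in[1,\infty)$.

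\medskip
\paragraph{\bf Step 1, the inequality for arbitrary $G$}
Let $F\in L^p(\RR^d)$. For $K\in\NN$ define
\[
f_K(n):=\int_{n+Q}F(y/K)\dif y,
\qquad
g_K(x):=\calM_*^Gf_K([Kx]).
\]
H\"older's inequality on each cell gives
$\|f_K\|_p\le\|F(\cdot/K)\|_p=K^{d/p}\|F\|_p$. Since every set
$\{x:[Kx]=n\}$ has measure $K^{-d}$, we obtain
\begin{equation}\label{eq:norm}
\|g_K\|_{(p)}=K^{-d/p}\|\calM_*^Gf_K\|_{(p)}\le\calC(G,p)\|F\|_p.
\end{equation}

Fix $x\in\RR^d$ and $t>0$. By \eqref{eq:key} applied to $F(\cdot/K)$ and
a change of variables, $\calM_{Kt}^Gf_K([Kx])$ is the mean value of $F$
over the set
\[
V_K:=\{y\in\RR^d:|[Ky]-[Kx]|_G\le Kt\}.
\]
By the triangle inequality, $|[Ky]-[Kx]|_G$ differs from $K|y-x|_G$ by
at most $2c$. Hence, for $K>2c/t$,
\[
x+G_{t-2c/K}\subseteq V_K\subseteq x+G_{t+2c/K}.
\]
Thus the sets $V_K$ lie in a fixed bounded set and, as $|G_s|=s^d|G|$,
we have $|V_K\triangle(x+G_t)|\to0$. Since $F$ is locally integrable,
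its mean over $V_K$ tends to its mean over $x+G_t$. Therefore
\begin{equation}\label{eq:limit}
|M_t^GF(x)|=\lim_{K\to\infty}\big|\calM_{Kt}^Gf_K([Kx])\big|
\le\liminf_{K\to\infty}g_K(x).
\end{equation}

The right-hand side does not depend on $t$, so
$M_*^GF\le\liminf_{K}g_K$ everywhere. If $p>1$, we apply Fatou's lemma
to $g_K^p$. If $p=1$, we apply it, for each $\lambda>0$, to the
inequality
$\ind{\{M_*^GF>\lambda\}}\le\liminf_{K}\ind{\{g_K>\lambda\}}$. In both
cases \eqref{eq:norm} yields
\[
\|M_*^GF\|_{(p)}\le\liminf_{K\to\infty}\|g_K\|_{(p)}
\le\calC(G,p)\|F\|_p,
\]
which proves \eqref{eq:ineq}.

\medskip
\paragraph{\bf Step 2, the reverse inequality for $G=B^\infty$ and $p=1$}
Now $U_t(n)$ coincides with $n+B^\infty_{\lfloor t\rfloor+1/2}$ up to a
null set. Consequently, \eqref{eq:key} shows that
\begin{equation}\label{eq:dom}
\calM_*^{B^\infty}f(n)\le M_*^{B^\infty}H(n),\qquad n\in\ZZ^d,
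\end{equation}
for every function $H$ with cell masses $f$.

Given $f\in\ell^1(\ZZ^d)$ and $\delta\in(0,1)$, put
$F:=\delta^{-d}\sum_{m\in\ZZ^d}f(m)\ind{m+\delta Q}$, so that
$\|F\|_1=\|f\|_1$. If $u\in(1-\delta)Q$, then $u+\delta Q\subseteq Q$ by
convexity, and so $H:=F(\cdot-u)$ has cell masses $f$. By
\eqref{eq:dom},
\[
\calM_*^{B^\infty}f(n)\le M_*^{B^\infty}F(n-u),
\qquad n\in\ZZ^d,\quad u\in(1-\delta)Q.
\]
The cubes $n-(1-\delta)Q$ are pairwise disjoint and have measure
$(1-\delta)^d$. Hence, for every $\lambda>0$,
\[
(1-\delta)^d\lambda\,|\{\calM_*^{B^\infty}f>\lambda\}|
\le\lambda\,|\{M_*^{B^\infty}F>\lambda\}|
\le C(B^\infty,1)\|f\|_1.
\]
Letting $\delta\to0$ gives $\calC(B^\infty,1)\le C(B^\infty,1)$.
Together with \eqref{eq:ineq}, this proves \eqref{eq:cube}.
\end{proof}

We note that \eqref{eq:limit} uses only the discrete radii $Kt$, which
tend to infinity. Step~1 therefore also proves \eqref{eq:ineq} with the
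discrete supremum restricted to $t>D$, for any fixed $D>0$. If $K$ runs
through the powers of two, it proves the analogue of \eqref{eq:ineq} in
which both suprema are restricted to $t\in\{2^j:j\in\ZZ\}$.

\end{document}
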